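# Polynomiality of the q,t-Kostka Coefficients from the Jacobi–Trudi Determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garsia and Zabrocki showed that every operator which adds a column to the Hall–Littlewood polynomials becomes, after a $q$-twist, an operator which adds a column to the Macdonald polynomials. It follows that $K_{\lambda\mu}(q,t)\in\mathbb Z[q,t]$. We give a short proof of their theorem that uses only the definition of the Macdonald polynomials and the two classical determinants for a Schur function. The norm formula and the existence of the Macdonald polynomials follow from the same computation.

## Introduction

Macdonald's conjecture that the $q,t$-Kostka coefficients are polynomials has been proved in several ways, among them:

1. by plethystic formulas (Garsia–Tesler [2], Garsia–Remmel [1]);
2. by interpolation polynomials (Knop [6], Sahi [11]);
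3. by creation operators (Kirillov–Noumi [5], Lapointe–Vinet [8]);
4. by a combinatorial formula (Haglund–Haiman–Loehr [4]).

The third approach takes a very general form in Theorem I.1 below. Zabrocki [12] first derived this theorem from the known creation operators. Garsia and Zabrocki [3] then gave a direct proof, which is the simplest we know of. It adapts the kernel method of [5] and rests on four theorems of Macdonald:

- the Cauchy identity for the $P_\mu$;
- the eigenvalues of his full family of difference operators;
- the factorization $P_{\mu+1^k}=x_1\cdots x_kP_\mu$ in $k$ variables;
- the norm formula.

The proof given here needs none of these, and it needs no Pieri rule or duality. A Macdonald polynomial is determined by two opposite triangularities. We write down one deformed Jacobi–Trudi determinant. Expanding it gives the first triangularity, and comparing it with the bialternant formula gives the second. The $q$-twist then amounts to a translation of its arguments. To state the theorem we fix some notation.

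Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$. All operators are linear over this field. We write $S_\lambda$, $m_\lambda$, $h_\lambda$ for the Schur, monomial and complete symmetric functions, with $h_n=0$ for $n<0$. The plethystic substitution $f[E]$ replaces each power sum $p_r$ in $f$ by the result of raising all the variables of $E$, including $q$ and $t$, to the $r$-th power. Inside brackets, $X=x_1+x_2+\cdots$ and $X_k=x_1+\cdots+x_k$.

Partitions are compared by dominance unless we say otherwise. If $\mu$ has length $l(\mu)\le k$, we put $\mu+1^k=(\mu_1+1,\dots,\mu_k+1)$. With $a(s)$ and $l(s)$ the arm and leg of a cell $s$, set

$$
c_\mu=\prod_{s\in\mu}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad
c'_\mu=\prod_{s\in\mu}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).
\tag{I.1}
$$

Macdonald's scalar product is the symmetric form for which $m_\lambda$ and $g_\lambda=h_\lambda\bigl[X\frac{1-t}{1-q}\bigr]$ are dual bases. The integral forms $J_\mu$ are defined ([10], VI.2, VI.4, VI.8) as the unique orthogonal basis such that

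$$
J_\mu=c_\mu m_\mu+\text{a combination of the } m_\lambda \text{ with }\lambda<\mu .
\tag{I.2}
$$

The same definition with $q=0$ (and $0^0=1$) gives the Hall–Littlewood polynomials $Q_\mu[X;t]$ ([10], III.2, III.4). Finally, set

$$
H_\mu[X;q,t]=J_\mu\Bigl[\frac X{1-t}\Bigr]=\sum_\lambda K_{\lambda\mu}(q,t)\,S_\lambda[X],
\qquad
H_\mu[X;t]=Q_\mu\Bigl[\frac X{1-t};t\Bigr].
\tag{I.3}
$$

The *$q$-twist* of an operator $G$ on $\Lambda$ is

$$
\widetilde G^{\,q}f[X]=G^Yf[qX+(1-q)Y]\,\Big|_{Y=X},
\tag{I.4}
$$

where $G^Y$ acts on functions of $Y$ and treats functions of $X$ as scalars.

**Theorem I.1** ([3], [12]). *Let $G_k$ be any linear operator on $\Lambda$ such that*

$$
G_kH_\mu[X;t]=H_{\mu+1^k}[X;t]\qquad\text{whenever } l(\mu)\le k.
\tag{I.5}
$$

*Then*

$$
\widetilde G_k^{\,q}H_\mu[X;q,t]=H_{\mu+1^k}[X;q,t]\qquad\text{whenever } l(\mu)\le k.
\tag{I.6}
$$

*Hence, given such an operator for each $k$, and writing $(\mu_1',\dots,\mu_r')$ for the conjugate of $\mu$, we have*

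$$
H_\mu[X;q,t]=\widetilde G_{\mu_1'}^{\,q}\widetilde G_{\mu_2'}^{\,q}\cdots\widetilde G_{\mu_r'}^{\,q}\,\mathbf 1 .
\tag{I.7}
$$

The closest earlier work on our method is that of Lapointe, Lascoux and Morse [7]. They take the creation operators as known and compute their action on modified Schur functions by divided differences. The determinant 1.7 below is their Corollary 4.3. Our Proposition 1.2 is essentially their Claim 4.4, and the substitution we make in it is also theirs. We argue in the opposite direction: starting from the determinant, we prove directly that it creates Macdonald polynomials.

Other ideas are borrowed as well. The bialternant calculation in Proposition 1.2 is a case of the $q=t$ calculation in [5]. The leading-term calculation in Theorem 1.1 is the one by which Macdonald finds his eigenvalues ([10], VI.3). Zabrocki [12] observed that only the action of $G_k$ in length at most $k$ matters, and he twisted products $h_\lambda$ one factor at a time, as we do with the rows of a determinant. Proving a formula by checking both triangularities is the strategy of [4]. No result of these papers is assumed below.

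Section 1 contains the whole proof of Theorem I.1. Section 2 gives three applications.

## 1. A determinant that adds a column

Until the proof of Theorem I.1, the letter $q$ may stand either for an indeterminate or for $0$. It is convenient to work with

$$
R_\mu[X]=J_\mu\Bigl[X\frac{1-q}{1-t}\Bigr],\qquad\text{so that}\qquad H_\mu[X;q,t]=R_\mu\Bigl[\frac X{1-q}\Bigr].
\tag{1.1}
$$

Let $\Lambda_{\ge\nu}$ be the span of the $S_\lambda$ with $\lambda\ge\nu$, which is also the span of the $h_\lambda$ with $\lambda\ge\nu$. Then

$$
\{R_\lambda:\lambda\ge\nu\}\ \text{ is a basis of }\ \Lambda_{\ge\nu}.
\tag{1.2}
$$

Indeed, by I.2 the $J_\lambda$ and the $m_\lambda$ with $\lambda\not\ge\nu$ span the same space in degree $|\nu|$. Its orthogonal complement is spanned by the $J_\lambda$ with $\lambda\ge\nu$, and also by the $g_\lambda$ with $\lambda\ge\nu$. Substituting $X\frac{1-q}{1-t}$ for $X$ gives 1.2.

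Fix $k\ge1$, and let $L_k$ be the span of the $S_\lambda$ with $l(\lambda)\le k$. Since $\lambda\ge\nu$ implies $l(\lambda)\le l(\nu)$, it follows from 1.2 that the $R_\mu$ with $l(\mu)\le k$ form a basis of $L_k$.

For $\alpha\in\mathbb Z^k$ and two alphabets $U,V$, consider the $k\times k$ determinants

$$
S_\alpha=\det\bigl(h_{\alpha_i-i+j}\bigr),\qquad
D_\alpha[U;V]=\det\Bigl(h_{\alpha_i+1-i+j}[U]-t^{k-j}\,h_{\alpha_i+1-i+j}[V]\Bigr).
\tag{1.3}
$$

In each of them, row $i$ depends only on $n_i=\alpha_i+k-i$ and vanishes if $n_i<0$. (In $D_\alpha$, when $n_i=-1$, the last entry of the row is $1-1$.) So either both determinants vanish, or sorting the rows turns them into $\epsilon S_\lambda$ and $\epsilon D_\lambda$, with the same partition $\lambda$ and the same sign $\epsilon$. We may therefore define a linear map $f\mapsto\mathcal Df[U;V]$ on $L_k$ by

$$
\mathcal DS_\alpha=D_\alpha\qquad\text{for all }\alpha\in\mathbb Z^k .
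$$

This map commutes with translation.

**Proposition 1.1.** *For $f\in L_k$ put $f_A[Y]=f[A+Y]$, and treat symmetric functions of $A$ as scalars. Then $f_A$ lies in $L_k$, and*

$$
\mathcal Df_A[U;V]=\mathcal Df[A+U;A+V].
\tag{1.4}
$$

**Proof.** Apply $h_n[A+Y]=\sum_{b\ge0}h_b[A]\,h_{n-b}[Y]$ in each row of the determinants 1.3. This gives the finite sums

$$
S_\alpha[A+Y]=\sum_{\beta\in\mathbb N^k}h_\beta[A]\,S_{\alpha-\beta}[Y],\qquad
D_\alpha[A+U;A+V]=\sum_{\beta\in\mathbb N^k}h_\beta[A]\,D_{\alpha-\beta}[U;V],
$$

and $\mathcal D$ carries the first to the second. ∎

Next we evaluate $\mathcal D$ in $k$ variables. Put $\Delta=\prod_{i<j\le k}(x_i-x_j)$ and $\Delta^+=x_1\cdots x_k\,\Delta$. For $I\subseteq\{1,\dots,k\}$, let $X_I=\sum_{i\in I}x_i$, and let $T^u_I$ replace $x_i$ by $ux_i$ for each $i\in I$.

**Proposition 1.2.** *For $f\in L_k$,*

$$
\Delta\cdot\mathcal Df[A+X_k;\,A+tX_k]=\sum_I(-1)^{|I|}\,(T_I^t\Delta^+)\;f[A+X_k-(1-t)X_I].
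\tag{1.5}
$$

**Proof.** By Proposition 1.1 and linearity, we may take $A=0$ and $f=S_\lambda$. Since $h_n[tX_k]=t^nh_n[X_k]$, the $(i,j)$ entry of $D_\lambda[X_k;tX_k]$ is $(1-t^{\lambda_i+k+1-i})\,h_{\lambda_i+1-i+j}[X_k]$. The first factor is constant along each row, so the left side of 1.5 equals

$$
\prod_{i=1}^k\bigl(1-t^{\lambda_i+k+1-i}\bigr)\cdot\Delta\,S_{\lambda+1^k}[X_k].
$$

The right side is $\prod_{j}(1-T^t_{\{j\}})$ applied to

$$
\Delta^+S_\lambda[X_k]=\det\bigl(x_j^{\lambda_i+k+1-i}\bigr)=\Delta\,S_{\lambda+1^k}[X_k].
$$

This operator multiplies every monomial of the determinant by $\prod_i(1-t^{\lambda_i+k+1-i})$, so the two sides agree. ∎

**Theorem 1.1.** *If $l(\mu)\le k$, then*

$$
R_{\mu+1^k}[X]=\mathcal DR_\mu[X;qX].
\tag{1.6}
$$

**Proof.** Put $\nu=\mu+1^k$, $F[X]=\mathcal DR_\mu[X;qX]$ and $W=X_k\frac{1-t}{1-q}$. We order monomials lexicographically and check two facts.

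*(a) $F$ lies in $\Lambda_{\ge\nu}$.* By 1.2, $F$ is a combination of the determinants

$$
D_\lambda[X;qX]=\det\Bigl(\bigl(1-t^{k-j}q^{\lambda_i+1-i+j}\bigr)\,h_{\lambda_i+1-i+j}\Bigr)
\tag{1.7}
$$

with $\lambda\ge\mu$. The term of 1.7 indexed by a permutation $\sigma$ is a multiple of $\prod_ih_{\lambda_i+1-i+\sigma(i)}$. The partial sums of these indices are at least those of $\lambda+1^k$, and sorting the indices can only increase them. So every term lies in $\Lambda_{\ge\lambda+1^k}\subseteq\Lambda_{\ge\nu}$.

*(b) The leading term of $F[W]$ is $c_\nu x^\nu$.* In 1.5 take $f=R_\mu$ and $A=W-X_k$. Then

$$
A+X_k=W,\qquad A+tX_k=qW,\qquad A+X_k-(1-t)X_I=\bigl(X_k-(1-q)X_I\bigr)\frac{1-t}{1-q},
$$

and we obtain

$$
\Delta\cdot F[W]=\sum_I(-1)^{|I|}\,(T_I^t\Delta^+)\,\bigl(T_I^qJ_\mu[X_k]\bigr).
\tag{1.8}
$$

The leading terms of $\Delta^+$ and $J_\mu[X_k]$ are $x_1^kx_2^{k-1}\cdots x_k$ and $c_\mu x^\mu$. The operators $T_I^t$ and $T_I^q$ only rescale monomials. Hence no monomial on the right of 1.8 exceeds $x_1^kx_2^{k-1}\cdots x_k\cdot x^\mu$, and the coefficient of this one is

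$$
c_\mu\sum_I(-1)^{|I|}\prod_{i\in I}t^{k+1-i}q^{\mu_i}
=c_\mu\prod_{i=1}^k\bigl(1-q^{\mu_i}t^{k+1-i}\bigr)=c_\nu .
$$

The last equality holds because the $i$-th cell of the new column has arm $\mu_i$ and leg $k-i$, while the other cells keep their arms and legs. Dividing by $\Delta$ proves (b).

By (a) and 1.2 we can write $F=\sum_{\lambda\ge\nu}b_\lambda R_\lambda$, and then $F[W]=\sum_{\lambda\ge\nu}b_\lambda J_\lambda[X_k]$. Each $\lambda$ here has at most $k$ parts, so $J_\lambda[X_k]$ has leading term $c_\lambda x^\lambda$. By (b), the lexicographically largest $\lambda$ with $b_\lambda\ne0$ is $\nu$, and $b_\nu=1$. Every other $\lambda\ge\nu$ is lexicographically larger than $\nu$. Thus $F=R_\nu$. ∎

**Proof of Theorem I.1.** First take $q=0$, so that $R_\mu=H_\mu[X;t]$. Theorem 1.1 and the hypothesis I.5 say that $G_k$ and $f\mapsto\mathcal Df[X;0]$ agree on a basis of $L_k$. Hence

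$$
G_kf[Y]=\mathcal Df[Y;0]\qquad\text{for all }f\in L_k .
\tag{1.9}
$$

Now let $q$ be an indeterminate, and put $A=\frac{qX}{1-q}$. By 1.1 we have $H_\mu[qX+(1-q)Y;q,t]=R_\mu[A+Y]$. Using 1.9 with Proposition 1.1, and then Theorem 1.1, we get

$$
\widetilde G_k^{\,q}H_\mu[X;q,t]
=\mathcal DR_\mu[A+X;A]
=\mathcal DR_\mu\Bigl[\frac X{1-q};\frac{qX}{1-q}\Bigr]
=R_{\mu+1^k}\Bigl[\frac X{1-q}\Bigr].
$$

This is I.6. Adding the columns of $\mu$ one at a time, shortest first, gives I.7. ∎

## 2. Applications

We begin with polynomiality. The determinant supplies an integral operator directly, so we do not need to know beforehand that the Kostka–Foulkes coefficients are polynomials.

**Theorem 2.1.** *For all $\lambda$ and $\mu$, we have $K_{\lambda\mu}(q,t)\in\mathbb Z[q,t]$.*

**Proof.** Define $G_kS_\lambda=D_\lambda[X;0]$ if $l(\lambda)\le k$, and $G_kS_\lambda=0$ otherwise. Theorem 1.1 with $q=0$ shows that $G_k$ satisfies I.5. By 1.3, its matrix in the Schur basis has entries in $\mathbb Z[t]$. By the addition formula for Schur functions, $S_\lambda[qX+Y-qY]$ is a $\mathbb Z[q]$-combination of products $S_\rho[X]S_\tau[Y]$. Therefore $\widetilde G_k^{\,q}$ preserves the $\mathbb Z[q,t]$-span of the Schur functions, and I.7 completes the proof. ∎

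The norm formula, which is an ingredient of the proof in [3], can now be read from the diagonal of 1.7.

**Theorem 2.2** (Macdonald [10], VI (6.19)). *For all $\mu$, we have $\langle J_\mu,J_\mu\rangle=c_\mu c'_\mu$.*

**Proof.** Let $d_\mu$ be the coefficient of $h_\mu$ in $R_\mu$. Since $R_\mu\in\Lambda_{\ge\mu}$, this is also the coefficient of $S_\mu$. In step (a) above, the product $h_{\mu+1^k}$ arises only when $\lambda=\mu$ and $\sigma$ is the identity. Thus

$$
d_{\mu+1^k}=d_\mu\prod_{i=1}^k\bigl(1-q^{\mu_i+1}t^{k-i}\bigr).
$$

The $c'_\mu$ satisfy the same recursion, with the same initial value $1$. Hence

$$
J_\mu=c'_\mu g_\mu+\text{a combination of the } g_\lambda\text{ with }\lambda>\mu .
\tag{2.1}
$$

Pairing 2.1 with I.2 gives the result. ∎

So far we have taken the existence of the $J_\mu$ as part of their definition, as the statement of Theorem I.1 does. Even this can be recovered, because Propositions 1.1 and 1.2 concern only Schur functions.

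**Theorem 2.3** (Macdonald [10], VI (4.7)). *There is an orthogonal basis satisfying I.2.*

**Proof.** Set $R_\emptyset=1$. For $\nu=\mu+1^k$ with $k=l(\nu)$, define $R_\nu$ by 1.6 and $J_\nu$ by 1.1. We prove I.2, 2.1 and orthogonality by induction on the degree.

Steps (a) and (b) use only that $R_\mu\in\Lambda_{\ge\mu}$ and that $J_\mu$ satisfies I.2. Both hold by induction. Step (a), with the diagonal computation in the last proof, shows that $J_\nu$ satisfies 2.1. Step (b) shows that $J_\nu[X_k]$ has leading term $c_\nu x^\nu$. By 1.8, $J_\nu[X_k]$ is also divisible by $x_1\cdots x_k$.

Take two distinct partitions of the same size. Name them $\nu$ and $\rho$ so that either $l(\rho)<l(\nu)$, or the lengths agree and $\rho$ is lexicographically larger. Let $k=l(\nu)$ and $\lambda\ge\rho$. Then $\lambda$ either has fewer than $k$ parts, or has $k$ parts and is lexicographically larger than $\nu$. In both cases $\langle J_\nu,g_\lambda\rangle$, which is the coefficient of $x^\lambda$ in $J_\nu[X_k]$, is zero. Applying 2.1 to $J_\rho$ gives $\langle J_\nu,J_\rho\rangle=0$.

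Finally, inverting 2.1 expresses each $g_\lambda$ through the $J_\rho$ with $\rho\ge\lambda$. So the coefficient $\langle J_\nu,g_\lambda\rangle$ of $m_\lambda$ in $J_\nu$ vanishes unless $\lambda\le\nu$. By (b), it equals $c_\nu$ when $\lambda=\nu$. This is I.2. ∎
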